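\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\SSS}{\mathbb S}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trace}{trace}
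\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}:}

\title{The Boundary of PSD Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrices of rank $k+1$ and positive semidefinite rank at most $k$ form a semialgebraic set.
Kubjas, Robeva and Robinson conjectured that its boundary is characterized by the presence of $k+1$ factors of rank one on each side of every factorization.
We show that this holds for $p\times q$ matrices if and only if $k=2$ or $\min(p,q)=k+1$.
For $k\geq 6$ and large formats, we find pieces of the boundary on which no factor has rank one, and all factors have rank linear in $k$.
This rests on an infinitesimal rigidity theorem for generic spectrahedral shadows, proved by slicing the conormal varieties of symmetric matrices.
\end{abstract}

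\section{Introduction}
\label{sec1}

Let $\SSS^k$ be the space of real symmetric $k\times k$ matrices, with inner product $\langle A,B\rangle=\trace(AB)$. We write $N=\binom{k+1}{2}$ for its dimension and $\SSS^k_+$ for the cone of positive semidefinite (psd) matrices.
A \emph{factorization of size $k$} of a nonnegative $p\times q$ matrix $M$ consists of \emph{row factors} $A_1,\ldots,A_p\in\SSS^k_+$ and \emph{column factors} $B_1,\ldots,B_q\in\SSS^k_+$ such that
$$M_{ij}\,=\,\langle A_i,B_j\rangle\qquad\text{for all } i,j.$$
The smallest possible size is the \emph{psd rank} of $M$. The group $\GL(k)$ acts on factorizations by $A_i\mapsto gA_ig^T$ and $B_j\mapsto g^{-T}B_jg^{-1}$.

The psd rank governs the size of semidefinite representations of convex sets \cite{GPT}; see \cite{FGPRT} for a survey.
A nonnegative matrix of rank $r$ with row sums one is the slack matrix of a pair of polytopes $P\subseteq Q\subset\RR^{r-1}$, which means that it lists the values of inequalities defining $Q$ at points spanning $P$ \cite[Lemma 4.1]{FGPRT}.
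Its psd rank is at most $k$ exactly when a \emph{spectrahedral shadow} of size $k$, that is, a linear image of an affine slice of $\SSS^k_+$, fits between $P$ and $Q$ \cite{GRT}.

Let $\cV_r$ be the variety of real $p\times q$ matrices of rank at most $r$. Let $\cM_{r,k}\subset\cV_r$ consist of the nonnegative matrices of psd rank at most $k$, and let $\partial\cM_{r,k}$ be its topological boundary in $\cV_r$.
Points of $\cM_{r,k}$ with a zero entry are on the boundary for a trivial reason, so the interest lies in \emph{positive} matrices, those with all entries positive.
Kubjas, Robeva and Robinson \cite{KRR} determined $\partial\cM_{3,2}$, and they proposed the following description for all $k$.

\begin{conjecture}[\cite{KRR}]\label{conj}
A positive matrix in $\cM_{k+1,k}$ lies in $\partial\cM_{k+1,k}$ if and only if each of its factorizations of size $k$ has at least $k+1$ row factors of rank one and at least $k+1$ column factors of rank one.
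\end{conjecture}

For $k=2$ this is their theorem that an ellipse which is stuck between two polygons passes through three inner vertices and touches three outer edges. For larger $k$ they gave theoretical evidence when $p=q=k+1$, as well as computational evidence.
Later work has refined the case $k=2$, with results on uniqueness \cite{DHKM} and a semialgebraic description \cite{KMO}. To our knowledge, Conjecture~\ref{conj} has remained open for every $k\geq3$.

\begin{example}[$k=3$]\label{ex:five}
Consider the family of matrices
$$
M(\alpha,\beta)\,=\,\begin{pmatrix}1&0&0&1&1\\0&1&0&1&1\\0&0&1&1&4\\2&2&2&0&\alpha\\3&3&1&\beta&0\end{pmatrix},
\qquad \det M(\alpha,\beta)\,=\,60-(\alpha-12)(\beta-7).
$$
Write $J$ for the all-one matrix and set $w=(1,1,2)^T$. The matrix $M(2,1)$ has rank four. It has the factorization with $A_i=B_i=e_ie_i^T$ for $i=1,2,3$ and
$$A_4=3I-J,\qquad A_5=\diag(4,4,2)-J,\qquad B_4=J,\qquad B_5=ww^T.$$
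Only three row factors have rank one. We shall see that this factorization is unique up to $\GL(3)$, and that the psd rank goes up as soon as $\alpha$ is perturbed. As a consequence, there are positive counterexamples to Conjecture~\ref{conj} arbitrarily close to $M(2,1)$.
\end{example}

The example misses the conjectured count by just one, so one might hope to repair the statement by asking for fewer factors of rank one. Our main result shows that this cannot be done. It concerns shadows that are held in place by many points of contact with $P$ and~$Q$.

\begin{example}[$k=6$]\label{ex:six}
Intersect $\SSS^6_+$ with a $14$-dimensional subspace and project the result to $\RR^7$. Pick $196$ boundary points $x_i$ of the image cone, along with supporting functionals $y_i$, and form the $196\times196$ matrix $(x_i\cdot y_j)$. For suitably general choices, this matrix lies in $\partial\cM_{7,6}$, and so does a family of positive matrices near it that has codimension one in $\cV_7$. No factorization of size six of any of these matrices contains a factor of rank one.
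\end{example}

We proceed as follows.
Section~\ref{sec2} explains how to pass from matrices with zeros to positive boundary points. Theorem~\ref{thm:class} then lists all formats in which Conjecture~\ref{conj} is true. Corollary~\ref{cor:spec} disproves a second conjecture from \cite{KRR}, by which spectrahedra could replace their shadows when $r=k+1$.

Section~\ref{sec3} studies the contact pairs of a shadow. They come from the solutions of $XY=0$ in a product $U\times V$ of subspaces of $\SSS^k$ with $V^\perp\subseteq U$. When $V^\perp=U$, this is the critical variety used by Jiang and Sturmfels \cite{JS} to detect projections of $\SSS^k_+$ that are not closed. When $V^\perp$ has codimension two in $U$, it is the finite set counted by the algebraic degree of semidefinite programming \cite{NRS}. We need codimension three or more, and Theorem~\ref{thm:slice} finds all bilinear equations of such a slice.

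Section~\ref{sec4} contains the main result, Theorem~\ref{thm:main}. For $r=k+1$ it gives pieces of the boundary on which every factor in every factorization has rank greater than $(1-1/\sqrt2)\,k-1$.

\section{How To Reach the Boundary}
\label{sec2}

Zeros make factorizations easy to control, because psd matrices with $\langle A,B\rangle=0$ satisfy $AB=0$. The next two lemmas transfer this control to positive matrices. The first is the standard argument showing that $\cM_{r,k}$ is closed; cf.~\cite{FGPRT}. For the basic facts on semialgebraic sets used below we refer to \cite{BCR}.

\begin{lemma}\label{lem:limit}
Let $M^{(n)}\to M$, and let $(A_i^{(n)},B_j^{(n)})$ be a factorization of size $k$ of $M^{(n)}$. Then $M$ has a factorization $(A_i,B_j)$ of size $k$ such that, for infinitely many $n$ and all $i,j$,
$$\rank A_i\leq\rank A_i^{(n)},\quad \rank B_j\leq\rank B_j^{(n)},\quad
\dim\mathrm{span}\{A_1,\ldots,A_p\}\leq\dim\mathrm{span}\{A^{(n)}_1,\ldots,A^{(n)}_p\}.$$
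\end{lemma}

\begin{proof}
Using $\GL(k)$, we may assume that $\Pi_n=\sum_iA_i^{(n)}$ is an orthogonal projection. Replace $B_j^{(n)}$ by $\Pi_nB_j^{(n)}\Pi_n$. This preserves the inner products and does not raise the rank. The trace of the new factor is the $j$-th column sum of $M^{(n)}$. Hence all factors are bounded. Pass to a convergent subsequence and use that rank is lower semicontinuous.
\end{proof}

For $\epsilon>0$ we set $\Phi_\epsilon(M)=(I+\epsilon J)\,M\,(I+\epsilon J)$. This linear automorphism of $\RR^{p\times q}$ preserves rank, and it takes nonzero nonnegative matrices to positive ones. It maps $\cM_{r,k}$ into itself, as does any multiplication by square matrices with nonnegative entries.

\begin{lemma}\label{lem:reach}
Suppose that $M\in\cM_{r,k}$ has rank $r\geq1$ and is a limit of nonnegative matrices in $\cV_r\backslash\cM_{r,k}$. In every neighborhood of $M$, the positive matrices in $\partial\cM_{r,k}$ contain a semialgebraic set of codimension one in $\cV_r$.
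\end{lemma}

\begin{proof}
The map $(G,H)\mapsto GMH$ is an open map from $\GL(p)\times\GL(q)$ onto the manifold of rank $r$ matrices. The entries of $I+\epsilon J$ are positive, so $\Phi_\epsilon(M)$ is an interior point of $\cM_{r,k}$.
By curve selection, the given open neighborhood contains a path $\gamma$ of nonnegative rank $r$ matrices from $M$ to a point outside the closed set $\cM_{r,k}$. For small $\epsilon$, the path $\Phi_\epsilon\circ\gamma$ stays in that neighborhood and leads from the interior of $\cM_{r,k}$ to its complement. Take a small connected open set of positive rank $r$ matrices around this path. Removing $\partial\cM_{r,k}$ disconnects it, which a semialgebraic set of codimension two or more cannot do.
\end{proof}

We can now say when Conjecture~\ref{conj} is true.

\begin{theorem}\label{thm:class}
Let $k\geq2$ and $p,q\geq k+1$. Conjecture~\ref{conj} holds for $p\times q$ matrices if and only if $k=2$ or $\min(p,q)=k+1$. In all other cases it fails on a set of codimension one in $\cV_{k+1}$.
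\end{theorem}

Before the proof, we verify the claims made in Example~\ref{ex:five}.

\begin{proposition}\label{prop:five}
Let $k\geq3$. The block matrix $M(\alpha,\beta)\oplus I_{k-3}$ has a factorization of size $k$ for at most twelve values of $\alpha$. If $\alpha=2$ then every such factorization is, up to $\GL(k)$, the one in Example~\ref{ex:five}, extended on both sides by the factors $e_ie_i^T$ for $3<i\leq k$.
\end{proposition}

\begin{proof}
Consider first a factorization of size $k$ of $I_k$. Choose $a_i$ in the image of $A_i$ and $b_i$ in the image of $B_i$ with $a_i\cdot b_i=1$. The images of $A_i$ and $B_j$ are orthogonal for $i\neq j$. Hence the $a_i$ and the $b_i$ are dual bases, and they span the respective images. Up to $\GL(k)$ we thus have $A_i=B_i=e_ie_i^T$.

We apply this to the submatrix $I_k$ obtained by deleting rows and columns $4$ and $5$. The remaining factors $A_4,B_4,A_5,B_5$ then have the diagonals $(2,2,2)$, $(1,1,1)$, $(3,3,1)$, $(1,1,4)$, followed by zeros. Being psd, they live in the upper left $3\times3$ block. Since $A_4B_4=A_5B_5=0$, one matrix in each pair has rank one. Its diagonal determines it up to conjugation by a diagonal sign matrix. The other matrix is then known, because a symmetric $3\times3$ matrix is determined by its diagonal and a kernel vector with no zero entry. Up to such a conjugation, we find
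$$A_4\in\{\,3I-J,\ 2J\,\}\quad\text{and}\quad B_5\in\{\,ww^T,\ B'\,\},\qquad
B'=\frac13\begin{pmatrix}3&-1&-2\sqrt3\\-1&3&-2\sqrt3\\-2\sqrt3&-2\sqrt3&12\end{pmatrix}.$$
Here $B'$ has the kernel vector $(\sqrt3,\sqrt3,1)$. The entry $\alpha=\langle A_4,B_5\rangle$ depends only on these two choices and on the product $\pm\diag(\sigma)$ of the two sign matrices. It equals $18-\sigma^TB_5\sigma$ for the first choice of $A_4$, and $2\sigma^TB_5\sigma$ for the second. The values are
$$
\begin{array}{cc|ccc}
A_4&B_5&\sigma=(1,1,1)&\sigma=(1,1,-1)&\sigma=(1,-1,\pm1)\\ \hline
3I-J&ww^T&2&18&14\\
2J&ww^T&32&0&8\\
3I-J&B'&(38+8\sqrt3)/3&(38-8\sqrt3)/3&34/3\\
2J&B'&(32-16\sqrt3)/3&(32+16\sqrt3)/3&40/3
\end{array}
$$
The value $2$ occurs only once, namely for the factorization in Example~\ref{ex:five}.
\end{proof}

Step 3 of the following proof is the argument of Camion and Hoffman \cite{CH}, which was brought into the study of psd rank by Goucha and Gouveia \cite{GG}. With Step 4, compare the reduction to rank one factors for $p=q=k+1$ in \cite[Section 5.1]{KRR}.

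\begin{proof}[Proof of Theorem~\ref{thm:class}]
The case $k=2$ is proved in \cite[Section 3]{KRR}. Let $k\geq3$.

\step{Step 1} \emph{The conjecture fails if $p,q\geq k+2$.}
Enlarge $M(2,1)\oplus I_{k-3}$ to a $p\times q$ matrix $M$ by repeating row $4$ and column $4$. It has rank $k+1$. Moving $(\alpha,\beta)$ along the hyperbola $(\alpha-12)(\beta-7)=60$ shows, by Proposition~\ref{prop:five}, that Lemma~\ref{lem:reach} applies to $M$. By the same proposition, every factorization of size $k$ of $M$ has exactly $k$ row factors of rank at most one. By Lemma~\ref{lem:limit}, no matrix close to $M$ has a factorization with $k+1$ such row factors.

\step{Step 2} \emph{The ``if'' direction of the conjecture always holds.}
Let $M$ be a positive interior point. Then $\Phi_\epsilon^{-1}(M)$ has a factorization $(A_i,B_j)$ of size $k$ for small $\epsilon$. Hence $M$ has one with row factors $A_i+\epsilon\sum_lA_l$, and these all have the same rank. If that rank is one then $\rank M=1$, and $M$ also factors through positive multiples of $I$. In either case some factorization has no row factor of rank one.

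\smallskip
It remains to prove ``only if'' when $\min(p,q)=k+1$. By symmetry, let $p=k+1$. Fix a positive matrix $M\in\partial\cM_{k+1,k}$ and write $R_{ij}=\sqrt{M_{ij}}$.

\step{Step 3} \emph{After permuting columns, there are $\lambda_1,\ldots,\lambda_p>0$ with}
\begin{equation}\label{eq:dominant}
\lambda_iR_{ii}\ \geq\sum_{j\leq p,\ j\neq i}\lambda_jR_{ij}\qquad\text{for } i=1,\ldots,p.
\end{equation}
Let $M'$ be a positive $p\times q$ matrix of psd rank greater than $k$, with entrywise square root $R'$. Suppose that a nonzero $z\in\RR^p_{\geq0}$ satisfies $z_iR'_{ij}\leq\sum_{l\neq i}z_lR'_{lj}$ for all $i,j$. These are the polygon inequalities, so there are vectors $v_{ij}\in\RR^2$ of length $R'_{ij}$ with $\sum_iz_iv_{ij}=0$. The Gram matrix $B_j$ of $v_{1j},\ldots,v_{pj}$ satisfies $B_jz=0$ and $\langle e_ie_i^T,B_j\rangle=M'_{ij}$. Compressing all matrices to $z^\perp$ gives a factorization of size $k$. Hence no such $z$ exists.

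Let $c_{ij}\in\RR^p$ be the $j$-th column of $R'$ with all entries except the $i$-th negated. By linear programming duality, some nonnegative combination of the $c_{ij}$ has all entries positive. By Carath\'eodory's theorem, $p$ terms suffice. Each first index $i$ must occur, so the combination is $\sum_i\lambda_ic_{ij_i}$, and we have $\lambda_iR'_{ij_i}>\sum_{l\neq i}\lambda_lR'_{ij_l}$. The $j_i$ are distinct, since $j_i=j_l$ would give both $\lambda_i>\lambda_l$ and $\lambda_l>\lambda_i$. Now normalize $\sum_i\lambda_i=1$ and let $M'\to M$. A subsequence yields (\ref{eq:dominant}) with $\lambda\geq0$ and $\lambda\neq0$. As $M$ is positive, this forces all $\lambda_i>0$.

\step{Step 4} \emph{In every factorization of size $k$ of $M$, the factors $A_1,\ldots,A_p,B_1,\ldots,B_p$ have rank one.}
All indices now run up to $p$. Set $|\xi|_j=\|B_j^{1/2}\xi\|$ for $\xi\in\RR^k$. Write $A_i=F_iF_i^T$ with $F_i$ square and $F_i^TB_iF_i$ diagonal. For a uniformly random $\sigma\in\{\pm1\}^k$ we have $|F_i\sigma|_i=R_{ii}$, and $|F_i\sigma|_j^2$ has mean $M_{ij}$. So the mean of $|F_i\sigma|_j$ is at most $R_{ij}$, with equality only if it is constant. By (\ref{eq:dominant}), we can choose $\xi_i=F_i\sigma$ such that
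\begin{equation}\label{eq:rounded}
\lambda_i|\xi_i|_i\ \geq\ \sum_{j\neq i}\lambda_j|\xi_i|_j ,
\end{equation}
and such that either (\ref{eq:rounded}) is strict or $|\xi_i|_j=R_{ij}$ for all $j$.

The $k+1$ vectors $\xi_i\in\RR^k$ are dependent. Any nontrivial relation $\sum_iz_i\xi_i=0$ gives
\begin{equation}\label{eq:triangle}
|z_j|\,|\xi_j|_j\ \leq\ \sum_{i\neq j}|z_i|\,|\xi_i|_j\qquad\text{for all } j.
\end{equation}
Multiply by $\lambda_j$, sum over $j$, and compare with (\ref{eq:rounded}). We find that equality holds in (\ref{eq:triangle}) for all $j$, and in (\ref{eq:rounded}) whenever $z_i\neq0$. Pick $i$ with $z_i\neq0$. Then $|\xi_i|_j=R_{ij}>0$, so equality in (\ref{eq:triangle}) gives $z_j\neq0$ for all $j$. Hence any $k$ of the $\xi_i$ form a basis, and $|\xi_i|_j=R_{ij}$ for all $i,j$. Equality in the triangle inequality puts the vectors $B_j^{1/2}\xi_i$ with $i\neq j$ on a line. Therefore $B_j$ has rank one. Finally, the equalities in (\ref{eq:triangle}) say that the transposed $p\times p$ block satisfies (\ref{eq:dominant}) with the weights $|z_j|$. So the same argument applies to the $A_i$.
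\end{proof}

It was also conjectured in \cite{KRR} that projections are unnecessary when $r=k+1$, so that a spectrahedron of size $k$ fits between $P$ and $Q$ whenever a shadow of size $k$ does. The transpose of our example refutes this.

\begin{corollary}\label{cor:spec}
For every $k\geq3$ there are polytopes $P\subset\mathrm{int}(Q)$ in $\RR^k$ such that a spectrahedral shadow of size $k$ fits between them, but no spectrahedron of size $k$ does.
\end{corollary}

\begin{proof}
Let $M$ be the transpose of $M(2,1)\oplus I_{k-3}$. The matrices $e_ie_i^T$, $J$ and $ww^T$ are linearly independent. By Proposition~\ref{prop:five} and Lemma~\ref{lem:limit}, for small $\epsilon$ the row factors in any factorization of size $k$ of $\Phi_\epsilon(M)$ span a space of dimension $k+2$. After scaling rows, $\Phi_\epsilon(M)$ is the slack matrix of $k$-dimensional polytopes $P\subset\mathrm{int}(Q)$, and a shadow of size $k$ fits between them.

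Suppose that $C=\{z:F(z)\in\SSS^k_+\}$ also fits, where $F$ is affine. After removing the common kernel, $F$ is positive definite at an interior point of $C$. By semidefinite duality, each affine function that is nonnegative on $C$ equals $\langle F(\cdot),B\rangle+c$ with $B$ psd and $c\geq0$. Since $C$ is bounded, the linear part of $F$ takes no nonzero psd value, so its image is orthogonal to a positive definite matrix. We can therefore absorb $c$ into $B$. This gives a factorization whose row factors are values of $F$. They span a space of dimension at most $k+1$, a contradiction.
\end{proof}

\section{Slicing the Conormal Variety}
\label{sec3}

The factorization in Proposition~\ref{prop:five} was pinned down by an identity submatrix, and this forces factors of rank one. To avoid them, we shall instead pin down factorizations by counting parameters. This section determines how many parameters of a generic shadow are visible on its boundary. We work with cones in $\RR^r$, where $3\leq r\leq N$.

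\begin{definition}
Let $u,v\geq r$ with $u+v=N+r$. A \emph{lift of type $(u,v)$} is a pair $\theta=(U,\phi)$, where $U\subseteq\SSS^k$ is a subspace of dimension $u$ and $\phi:U\to\RR^r$ is a surjective linear map. The space $V=(\ker\phi)^\perp$ has dimension $v$. There is a unique linear map $\psi:V\to\RR^r$ with
$$\langle X,Y\rangle=\phi(X)\cdot\psi(Y)\qquad\text{for all } X\in U,\ Y\in V.$$
It is surjective, with kernel $U^\perp$. The \emph{contact set} of $\theta$ is
$$\Gamma_\theta\,=\,\bigl\{\,(\phi(X),\psi(Y))\ :\ X\in U\cap\SSS^k_+,\ \,Y\in V\cap\SSS^k_+,\ \,XY=0\,\bigr\}\ \subset\ \RR^r\times\RR^r.$$
\end{definition}

A pair in $\Gamma_\theta$ consists of a point of the shadow $\phi(U\cap\SSS^k_+)$ and a supporting functional at that point. The lifts of type $(u,v)$ are the real points of a smooth irreducible variety over $\QQ$, of dimension $u(N-u)+ur=uv$. The group $\GL(k)$ acts on lifts without changing the contact set.

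\begin{lemma}\label{lem:contact}
For every lift $\theta$, the semialgebraic set $\Gamma_\theta$ has dimension at most $r$.
\end{lemma}

\begin{proof}
We use Minty's parametrization of monotone sets. Two pairs in $\Gamma_\theta$ satisfy $(x-x')\cdot(y-y')=-x\cdot y'-x'\cdot y\leq0$. If $x-y=x'-y'$ then the left side equals $\|x-x'\|^2$. Hence the map $\Gamma_\theta\to\RR^r$, $(x,y)\mapsto x-y$, is injective.
\end{proof}

We now pass to complex projective space. For $0<s<k$, the conormal variety of the symmetric matrices of rank at most $s$ is
$$Z\,=\,\bigl\{\,(X,Y)\in\PP^{N-1}\times\PP^{N-1}\ :\ XY=0,\ \rank X\leq s,\ \rank Y\leq k-s\,\bigr\}.$$
It is irreducible of dimension $N-2$; see \cite{NRS}. Let $Z^\circ$ be the smooth open subset on which the ranks are exactly $s$ and $k-s$. We assume that
\begin{equation}\label{eq:range}
u\,\geq\,\binom{k-s+1}{2}+4\qquad\text{and}\qquad v\,\geq\,\binom{s+1}{2}+4 .
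\end{equation}

\begin{theorem}\label{thm:slice}
Assume (\ref{eq:range}). Let $V^\perp\subset U$ be a generic flag of complex subspaces with $\dim U=u$ and $\dim V=v$, and let $\Lambda=Z\cap(\PP U\times\PP V)$.
\begin{itemize}
\item[(a)] The variety $\Lambda$ is irreducible of dimension $r-2$. It meets $Z^\circ$, and the intersection of $Z^\circ$ with $\PP U\times\PP V$ is transversal.
\item[(b)] The two projections of $\Lambda$ span $\PP U$ and $\PP V$.
\item[(c)] Every bilinear form on $U\times V$ that vanishes on $\Lambda$ equals $\trace(CXY)$ for some $k\times k$ matrix~$C$.
\end{itemize}
\end{theorem}

Part (c) is a rigidity statement. Bilinear forms on $U\times V$ will be identified with first order deformations of a lift, and those that do not move the boundary of the shadow vanish on $\Lambda$. So at most $k^2=\dim\GL(k)$ of the $uv$ parameters are invisible. Here is the form in which we use this. Let $\mathcal C_p\subset(\RR^r\times\RR^r)^p$ be the semialgebraic set of tuples $((x_i,y_i))_{i\leq p}$ such that
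\begin{itemize}
\item all $p$ pairs lie in the contact set of one lift of type $(u,v)$,
\item the $x_i$ span $\RR^r$, the $y_i$ span $\RR^r$, and $x_i\cdot y_j>0$ for $i\neq j$.
\end{itemize}

\begin{corollary}\label{cor:moduli}
If (\ref{eq:range}) holds and $p\geq uv$, then $\dim\mathcal C_p\geq uv-k^2+rp$.
\end{corollary}

We illustrate these statements before proving them.

\begin{example}[$k=6$, $r=7$]
Take $u=v=14$ and $s=3$, as in Example~\ref{ex:six}. Both inequalities in (\ref{eq:range}) read $14\geq10$. The variety $Z$ has dimension $19$, and $\Lambda$ is a fivefold in $\PP^{13}\times\PP^{13}$. Its image under $\phi$ is the rank three boundary hypersurface of a generic shadow in $\PP^6$. By Sinn and Sturmfels \cite[Table 1]{SS}, this hypersurface has degree $1992$. The lift has $196$ parameters, and the corollary says that at least $160$ of them are seen by finitely many contact pairs.
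\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Let $E=\CC^k$ and regard $X\in S^2E$ and $Y\in S^2E^*$. Let $\cS$ and $\cQ$ be the tautological subbundle and quotient bundle on the Grassmannian $\mathrm{Gr}(s,E)$. The fiber product
$$\widetilde Z\,=\,\PP(S^2\cS)\times_{\mathrm{Gr}(s,E)}\PP(S^2\cQ^*)$$
of projective bundles of lines is smooth. It maps onto $Z$, isomorphically over $Z^\circ$. We write $\cO(i,j)$ for the line bundles pulled back from $\PP^{N-1}\times\PP^{N-1}$. Set $a=N-v$ and $b=N-u$, so that $a+b=N-r$. The preimage $\widetilde\Lambda\subset\widetilde Z$ of $\PP U\times\PP V$ is the zero scheme of $b$ sections of $\cO(1,0)$ and $a$ sections of $\cO(0,1)$.

\step{Step 1} \emph{Smoothness.}
The hypersurface $H=\{\langle X,Y\rangle=0\}$ contains $Z$. The group $\GL(S^2E)$ acts transitively on $H$ and on our flags. The scheme $W=H\cap(\PP U\times\PP V)$ is defined in $\PP U\times\PP V$ by a bilinear form of rank $r$. It has codimension $a+b$ in $H$, and it is smooth outside $\PP V^\perp\times\PP U^\perp$. For a generic subspace $\mathcal L$, the product $\PP\mathcal L\times\PP\mathcal L^\perp$ is disjoint from $Z$ \cite[Section 4]{JS}. Taking $\mathcal L=V^\perp$, we see that $Z$ misses the singular locus of $W$.

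Kleiman's theorem \cite{Kl} states that, in a complex homogeneous space, a general translate of a subvariety has a preimage of the expected dimension under any given morphism. The preimage is smooth if the subvariety and the source are smooth. Hence $\widetilde\Lambda$ is empty or smooth of pure dimension $r-2$, and its part over $Z\backslash Z^\circ$ has smaller dimension. In particular, the Koszul complex of the $a+b$ sections resolves $\cO_{\widetilde\Lambda}$.

\step{Step 2} \emph{For $e,e'\in\{0,1\}$, $0\leq i\leq b$ and $0\leq j\leq a$, we have}
\begin{equation}\label{eq:vanish}
H^t\bigl(\widetilde Z,\cO(e-i,e'-j)\bigr)=0\qquad\text{for } 1\leq t\leq i+j .
\end{equation}
\emph{If one of the two twists is negative, this also holds for $t=0$.}

Suppose that both twists are nonnegative and $i+j\geq1$. The bundle is $\cO$, $\cO(1,0)$ or $\cO(0,1)$. Its cohomology is that of $\cO$, $S^2\cS^*$ or $S^2\cQ$ on the Grassmannian. By the Borel--Weil--Bott theorem, the higher cohomology vanishes, and the sections are $\CC$, $S^2E^*$ and $S^2E$ respectively.

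Suppose that both twists are negative. Since $\widetilde Z\to Z$ is birational, the bundle is the inverse of a nef and big line bundle. By the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{La}, its cohomology vanishes in all degrees below $\dim\widetilde Z=N-2$. This suffices because $i+j\leq N-r\leq N-3$.

By symmetry, the only remaining case is $e-i=-n<0$ and $e'-j\in\{0,1\}$. Let $\cP=\PP(S^2\cS)$. The first inequality in (\ref{eq:range}) gives
$$\dim\cP\,=\,N-1-\binom{k-s+1}{2}\,\geq\,b+3 .$$
We claim that
\begin{equation}\label{eq:bott}
H^t(\cP,\cF(-n))=0\qquad\text{for } \cF\in\{\cO,\ \cS,\ \wedge^2\cS\},\quad n\geq1,\quad t<\dim\cP .
\end{equation}
Let $d=\binom{s+1}{2}$. The direct images of $\cF(-n)$ on the Grassmannian vanish, except in degree $d-1$ when $n\geq d$. There we get $\cF\otimes S^{n-d}(S^2\cS)\otimes(\det\cS)^{s+1}$. This is a sum of Schur bundles $S_\mu\cS$ with $\mu_1\geq\cdots\geq\mu_s\geq s+1$. Bott's theorem \cite[Corollary 4.1.9]{We} reads the cohomology of $S_\mu\cS$ from the sequence
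$$(k-1,\ldots,s,\ \mu_1+s-1,\ldots,\mu_s).$$
If an entry is repeated then all cohomology vanishes. Otherwise it lives only in the degree given by the number of pairs of entries in increasing order. The last $s$ entries exceed $s$. So, in the absence of a repetition, they all exceed $k-1$, and that degree is $s(k-s)$. As $\dim\cP=d-1+s(k-s)$, this proves (\ref{eq:bott}).

We now push forward from $\widetilde Z$ to $\cP$. If $e'-j=0$ then we get $\cO(-n)$, we have $t\leq b+1$, and (\ref{eq:bott}) applies. If $e'-j=1$ then we get $S^2\cQ(-n)$, and $t\leq b$. Here we twist the exact sequence
$$0\to\wedge^2\cS\to\cS\otimes E\to S^2E\otimes\cO\to S^2\cQ\to0$$
by $\cO(-n)$ and apply (\ref{eq:bott}) in the degrees $t$, $t+1$ and $t+2<\dim\cP$. This completes Step 2.

\step{Step 3} \emph{Equations.}
Let $K_\bullet$ be the Koszul complex twisted by $\cO(e,e')$. Its term $K_l$ is a sum of bundles $\cO(e-i,e'-j)$ with $i+j=l$. By (\ref{eq:vanish}), we have $H^l(K_l)=0$ for $l\geq1$ and $H^{l-1}(K_l)=0$ for $l\geq2$. Therefore the sequence
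$$H^0(\cO(e-1,e'))^{\oplus b}\oplus H^0(\cO(e,e'-1))^{\oplus a}\ \to\ H^0(\cO(e,e'))\ \to\ H^0(\cO_{\widetilde\Lambda}(e,e'))\ \to\ 0$$
is exact. For $(e,e')=(0,0)$ it gives $H^0(\cO_{\widetilde\Lambda})=\CC$. So $\widetilde\Lambda$ is nonempty and connected, and (a) follows from Step 1. For $(1,0)$ and $(0,1)$ it says that the only linear forms vanishing on $\Lambda$ are the equations of $U$ and $V$. This is (b).

For $(1,1)$ it says that a bilinear form vanishing on $\Lambda$ is the sum of a form vanishing on $U\times V$ and a form vanishing on $Z$. By Pieri's rule, the $\GL(E)$-module of all bilinear forms on $S^2E\times S^2E^*$ is the direct sum of $\{\trace(CXY):C\in\CC^{k\times k}\}$ and one irreducible module, of highest weight $(2,0,\ldots,0,-2)$. The forms vanishing on $Z$ make up a proper submodule that contains the first summand, so they are exactly that summand. This proves (c).
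\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:moduli}]
We first find real points. Consider the variety of triples that consist of $(X,Y)\in Z^\circ$ and a flag with $X\in U\backslash V^\perp$ and $Y\in V\backslash U^\perp$. Given $(X,Y)$, we choose $V^\perp$ in an open subset of a Grassmannian of subspaces of $Y^\perp$. We then choose $U$ in an open subset of a Grassmannian of subspaces containing $V^\perp+\CC X$. So this variety is smooth and irreducible. Its real points with $X,Y$ psd form a nonempty open subset of its real locus, and hence they are Zariski dense. We can thus fix a real lift $\theta$ whose flag is generic and whose $\Lambda$ contains a psd pair in $Z^\circ$. By Theorem~\ref{thm:slice}(a), this pair is a smooth real point of the irreducible variety $\Lambda$. Hence the psd pairs in $Z^\circ$ are Zariski dense in $\Lambda$.

Choose $p\geq uv$ general such pairs $(X_i,Y_i)$. A bilinear form on $U\times V$ that vanishes at all of them vanishes on $\Lambda$. By Theorem~\ref{thm:slice}(b), the $X_i$ span $U$, the $Y_i$ span $V$, and $\langle X_i,Y_j\rangle>0$ for $i\neq j$. Now let $\theta$ and the $p$ pairs of matrices vary, keeping each pair in $U\times V$ and in the affine cone over $Z^\circ$. By transversality, the nearby real data form a manifold of dimension $uv+rp$. Setting $x_i=\phi(X_i)$ and $y_i=\psi(Y_i)$ maps it to $\mathcal C_p$. It suffices to show that the kernel of the differential has dimension at most $k^2$.

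Take a tangent vector with $\dot x_i=\dot y_i=0$ for all $i$. The group $\GL(\SSS^k)$ acts transitively on lifts of type $(u,v)$, by $(U,\phi)\mapsto(gU,\phi\circ g^{-1})$. So $\dot\theta$ is induced by some $\delta\in\mathrm{End}(\SSS^k)$. We have $\dot\theta=0$ if and only if $\delta U\subseteq V^\perp$. This identifies $\dot\theta$ with the bilinear form $\langle\delta X,Y\rangle$ on $U\times V$. Moreover, $\dot X_i-\delta X_i$ lies in $U$, and $\phi$ maps it to $\dot x_i$. Since $X_i$ stays psd as it moves, we have $\langle\dot X_i,Y_i\rangle=0$. Therefore
$$0\,=\,\dot x_i\cdot y_i\,=\,\langle\dot X_i-\delta X_i,Y_i\rangle\,=\,-\langle\delta X_i,Y_i\rangle .$$
By Theorem~\ref{thm:slice}(c), this confines $\dot\theta$ to a space of dimension at most $k^2$.

Finally, suppose that $\dot\theta=0$. Then $(\dot X_i,\dot Y_i)$ lies in $V^\perp\times U^\perp$, and also in the tangent space $T$ of the cone over $Z^\circ$. The form $\langle Y,dX\rangle$ vanishes on that cone, so $T$ is isotropic for the symplectic form $\langle X,Y'\rangle-\langle X',Y\rangle$. For the same form, $V^\perp\times U^\perp$ is orthogonal to $U\times V$. Thus $(\dot X_i,\dot Y_i)$ is orthogonal to $T+(U\times V)$. By transversality this is the whole space, and so $(\dot X_i,\dot Y_i)=0$.
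\end{proof}

\section{Factors of Large Rank}
\label{sec4}

The number $uv$ of parameters is largest when $u$ and $v$ are as equal as possible. A general tuple of contact pairs of such a lift is then too rich to come from any special lift. This gives our main result.

\begin{theorem}\label{thm:main}
Let $k\geq6$ and $3\leq r\leq N$, and let $p,q\geq m=\lfloor(N+r)^2/4\rfloor$. Then $\partial\cM_{r,k}$ contains a semialgebraic set of positive matrices, of codimension one in $\cV_r$, with the following property. In every factorization of size $k$ of such a matrix, the corank $h$ of every factor satisfies
\begin{equation}\label{eq:corank}
h(h+1)\,<\,N+r .
\end{equation}
\end{theorem}

In the setting of Conjecture~\ref{conj}, this reads as follows.

\begin{corollary}\label{cor:main}
Let $k\geq6$ and $r=k+1$. For the matrices in Theorem~\ref{thm:main}, every factor in every factorization of size $k$ has rank at least two, and rank greater than $(1-1/\sqrt2)\,k-1$.
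\end{corollary}

\begin{proof}
Here $N+r=(k+1)(k+2)/2$. For $k\geq6$ this is at most $k(k-1)$, so $h<k-1$. It is also less than $(k/\sqrt2+1)(k/\sqrt2+2)$, so $h<k/\sqrt2+1$.
\end{proof}

We count parameters by transcendence degree, as is done for generic polytopes in \cite{GRT}. Two facts are needed, for a countable field $K\subset\RR$. A semialgebraic set of dimension $d$ contains a point of transcendence degree at least $d$ over $K$. If the set is defined over $K$, then no point in it has larger transcendence degree. We write $\trdeg$ for the transcendence degree over $\QQ$. Since $\Gamma_\theta$ is defined over $\QQ(\theta)$, Lemma~\ref{lem:contact} gives
\begin{equation}\label{eq:trdeg}
\trdeg(c,\theta)\,\leq\,\trdeg(\theta)+rm\qquad\text{for every lift $\theta$ and every } c\in(\Gamma_\theta)^m .
\end{equation}
Note also that $uv\leq m$ for every type $(u,v)$, with equality only if $|u-v|\leq1$.

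\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a type with $uv=m$, and let $s=\lfloor k/2\rfloor$. The inequalities (\ref{eq:range}) follow from $(k-s)(k-s+1)+8\leq N+r$. This says $s^2+r\geq8$ for even $k$ and $s^2+r\geq9$ for odd $k$, so it holds. By Corollary~\ref{cor:moduli}, there is a tuple $c=((x_i,y_i))_{i\leq m}$ in $\mathcal C_m$ with
\begin{equation}\label{eq:rich}
\trdeg(c)\,\geq\,m-k^2+rm .
\end{equation}
The $m\times m$ matrix $M=(x_i\cdot y_j)$ has rank $r$ and psd rank at most $k$. Its diagonal is zero and its other entries are positive.

Every factorization $(A_i,B_j)$ of size $k$ of $M$ defines a lift $\theta=(U,\phi)$, of some type, with $c\in(\Gamma_\theta)^m$. Namely, let $U$ be the span of the $A_i$ and set $\phi(A_i)=x_i$. This is well defined because the $y_j$ span $\RR^r$, and it is surjective because the $x_i$ do. We have $\langle X,B_j\rangle=\phi(X)\cdot y_j$ for all $X\in U$. Hence $B_j\in V$ and $\psi(B_j)=y_j$. We shall show that, up to $\GL(k)$, this lift is generic.

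\step{Step 1} \emph{The row factors cannot all lie in a subspace $S\subset\SSS^k$ of codimension at least $k-1$ that is defined over a number field.}
Otherwise $U\subseteq S$, and therefore
$$\trdeg(\theta)\,\leq\,u(\dim S-u)+ur\,\leq\,(N+r-k+1)^2/4 .$$
But (\ref{eq:trdeg}) and (\ref{eq:rich}) give $\trdeg(\theta)\geq m-k^2\geq((N+r)^2-1)/4-k^2$. Together these imply $(k-1)(k^2+2r+1)\leq4k^2+1$, which is false for $k\geq6$.

It follows that $\sum_iA_i$ is positive definite, since otherwise a rotation would move all $A_i$ into $\SSS^{k-1}$. The same holds for $\sum_jB_j$, since we may compress the $A_i$ to its image.

\step{Step 2} \emph{The stabilizer $G$ of $\theta$ in $\GL(k)$ is finite.}
The group $G$ preserves the set
$$\bigl\{\,X\in U\cap\SSS^k_+\ :\ \phi(X)=\textstyle\sum_ix_i\,\bigr\}.$$
This set is bounded, because the inner product with the positive definite matrix $\sum_jB_j$ is constant on it. It contains the positive definite matrix $\sum_iA_i$. Hence $G$ is a closed and bounded subgroup, so it is compact. After acting on the factorization by $\GL(k)$, we may assume $G\subseteq\mathrm O(k)$.

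If $G$ is infinite then it contains a circle, and hence an element $g$ of order three. In a suitable orthonormal basis, $g$ is the direct sum of an identity matrix and $\ell$ rotations by $2\pi/3$, where $1\leq\ell\leq k/2$. Average each $A_i$ over the group generated by $g$. The result is a psd matrix in $U$ with the same image under $\phi$. So we obtain a factorization of $M$ whose row factors commute with $g$. The symmetric matrices commuting with $g$ form a space defined over $\QQ(\sqrt3)$, of dimension $\ell^2+\binom{k-2\ell+1}{2}$. Its codimension $\ell(2k-3\ell+1)$ is concave in $\ell$, and it is at least $k-1$ at both $\ell=1$ and $\ell=k/2$. This contradicts Step 1.

\step{Step 3} \emph{Every factor satisfies (\ref{eq:corank}).}
By Step 2, the $\GL(k)$-orbit of $\theta$ has dimension $k^2$. Acting by $\GL(k)$ changes neither $\Gamma_\theta$ nor the ranks of the factors. So we may assume that $\theta$ has transcendence degree at least $k^2$ over $\QQ(c)$. If $(u,v)$ is the type of $\theta$, then (\ref{eq:trdeg}) and (\ref{eq:rich}) give
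$$m+rm\,\leq\,\trdeg(c,\theta)\,\leq\,\trdeg(\theta)+rm\,\leq\,uv+rm\,\leq\,m+rm .$$
Equality holds throughout. Hence $|u-v|\leq1$, and $\theta$ lies in no proper subvariety defined over $\QQ$. The same is then true for $U$ and for $V$ in their Grassmannians. The symmetric matrices of corank at least $h$ form a variety over $\QQ$ of codimension $\binom{h+1}{2}$. Thus $U$ or $V$ can contain a nonzero matrix of corank $h$ only if
$$\binom{h+1}{2}\,\leq\,\max(u,v)-1\,<\,\frac{N+r}{2}.$$
The factors $A_i\in U$ and $B_j\in V$ are nonzero, so they satisfy (\ref{eq:corank}).

\step{Step 4} \emph{The matrix $M$ is a limit of nonnegative matrices of rank $r$ and psd rank greater than $k$.}
The tuples $c'$ near $c$ with $x_i'\cdot y_i'=0$ for all $i$ form a manifold of dimension $(2r-1)m$. Their matrices $(x'_i\cdot y'_j)$ are nonnegative of rank $r$. If such a matrix has psd rank at most $k$ then, as above, $c'\in(\Gamma_\theta)^m$ for some lift $\theta$. By Lemma~\ref{lem:contact}, the tuples with this property form a semialgebraic set of dimension at most $m+rm$. This is less than $(2r-1)m$ because $r\geq3$.

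\smallskip
To finish, enlarge $M$ to format $p\times q$ by repeating rows and columns. Each factor in a factorization of the enlarged matrix belongs to a factorization of a copy of $M$. So Steps 3 and 4 remain valid. By Lemma~\ref{lem:limit}, the bound (\ref{eq:corank}) holds for all factorizations of all matrices in some neighborhood. Lemma~\ref{lem:reach} supplies the required subset of $\partial\cM_{r,k}$ in that neighborhood.
\end{proof}

We end with some numerical values, and with what is left open.

\begin{example}
For $k=6$ and $r=7$ we have $m=196$, and (\ref{eq:corank}) gives $h\leq4$. This proves the claims in Example~\ref{ex:six}. For $k=100$ and $r=101$ we get $h\leq71$. Here every factor has rank at least $29$, whereas Conjecture~\ref{conj} predicts $202$ factors of rank one. The phenomenon occurs already for nested polygons. For $k=6$ and $r=3$, the theorem gives positive $144\times144$ matrices in $\partial\cM_{3,6}$ that admit no factor of rank one.
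\end{example}

\begin{remark}
We do not know whether the constant $1-1/\sqrt2$ in Corollary~\ref{cor:main} is optimal. The contact pairs used in Corollary~\ref{cor:moduli} have ranks $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$, but our argument does not exclude other generic lifts with the same contacts. For $k=3,4,5$, Theorem~\ref{thm:class} decides Conjecture~\ref{conj}, but we do not know whether factors of rank one can be avoided altogether on $\partial\cM_{k+1,k}$.
\end{remark}

\end{document}
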